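\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
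\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\jet}{jet}

\begin{document}

\title[Badly approximable points on degenerate manifolds]{Badly approximable points on degenerate curves and manifolds: the critical Diophantine condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Yang proved that countable intersections of sets of weighted badly approximable vectors have full Hausdorff dimension on $C^n$ non-degenerate curves in $\R^n$. We find the Diophantine condition that has to replace non-degeneracy. Let a curve span an affine subspace of dimension $d<n$, and let this subspace satisfy the obvious necessary inequality with an extra factor $(\log\log H)^\gamma$. If $\gamma>\lfloor dn/(d+1)\rfloor$, then Yang's conclusion holds. If $\gamma=\lfloor dn/(d+1)\rfloor$, then every such curve has affine copies that satisfy the inequality and contain no badly approximable point. We decide the question for all subpolynomial extra factors, and we find the sharp exponent for manifolds of given codimension of span and order of osculation. We also give a criterion for the winning property that needs no Diophantine hypothesis.
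\end{abstract}
\maketitle

\section{Introduction}

\subsection{Badly approximable vectors}
A \emph{weight} is a vector $\br=(r_1,\dots,r_n)$ with non-negative entries of sum $1$. It is \emph{positive} if no entry vanishes. The set $\Bad(\br)$ consists of the $y\in\R^n$ for which $\max_i q^{r_i}|qy_i+p_i|$ is bounded away from zero as $q\ge1$ and $p_1,\dots,p_n$ run through the integers.

Schmidt's conjecture on intersections of these sets in the plane was proved in \cite{BPV}, and Davenport's problem on planar curves was solved in \cite{BV}. Beresnevich \cite{Ber} treated analytic non-degenerate manifolds in all dimensions, under a restriction on the weights. Yang removed the restriction and the analyticity.

\begin{theorem}[\cite{Yang}]\label{thm:yang}
Let $\varphi:[0,1]\to\R^n$ be a $C^n$ non-degenerate curve and $W$ a countable set of weights. Then $\bigcap_{\br\in W}\Bad(\br)\cap\varphi([0,1])$ has Hausdorff dimension $1$.
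\end{theorem}

The conclusion has since been strengthened. Beresnevich, Nesharim and Yang showed that $\Bad(\br)$ is absolute winning on analytic non-degenerate curves \cite{BNY22} and hyperplane absolute winning (HAW) on $\R^n$ \cite{BNY21}. Datta and Shao \cite{DS} proved the HAW property on analytic non-degenerate manifolds, and Wu \cite{Wu} proved it for matrices. For fibering of smooth manifolds see \cite{Zhao}.

This paper is about the hypothesis of non-degeneracy. The problem of extending the theory to affine subspaces and their submanifolds is posed in \cite[\S7]{Ber}. Some arithmetic condition is then needed, and it is easiest to state in dual terms.

A \emph{form} is a function $f(y)=a_0+a_1y_1+\dots+a_ny_n$. It is \emph{admissible} for $\br$ if it is non-constant, has integer coefficients, and has $a_i=0$ whenever $r_i=0$. Its height is $H(f)=\max_{r_i>0}|a_i|^{1/r_i}$. By Mahler's transference principle \cite[Lemma 1]{Ber},
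\begin{equation}\label{eq:dual}
y\in\Bad(\br)\iff \inf\{H(f)|f(y)|: f\text{ admissible}\}>0 .
\end{equation}
For an affine subspace $L$, let $\|f\|_L$ be a fixed Euclidean norm of the restriction $f|_L$.

\begin{definition}
A \emph{gauge} is a non-decreasing function $\psi:[1,\infty)\to[1,\infty)$. Its exponent is
\[\gamma(\psi)=\liminf_{H\to\infty}\frac{\log\psi(H)}{\log\log\log H}\in[0,\infty].\]
The subspace $L$ has \emph{type} $(\br,\psi)$ if there is $c>0$ such that $H(f)\|f\|_L\ge c\,\psi(H(f))$ for all admissible $f$.
\end{definition}

For example, $(\log\log 16H)^\gamma$ has exponent $\gamma$. By \eqref{eq:dual}, a subspace that meets $\Bad(\br)$ has type $(\br,1)$. For planar lines of rational slope this is enough for winning \cite{An,ABV}. The results for other planar lines \cite{BV,ABV} and for affine subspaces of $\R^n$ \cite{DS} assume type $(\br,H^\epsilon)$. None of these papers treats curved manifolds inside a proper subspace.

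\subsection{Notation}
We write $|\cdot|$ for the standard Euclidean norm and $\sharp$ for cardinality. Cubes are closed and parallel to the axes, and $\|g\|_B=\max_B|g|$. Unless we say otherwise, constants in $\ll$, $\asymp$ and $O(\cdot)$ may depend on the manifold, the weight, the gauge and the tree of \S\ref{sec:cantor}. They do not depend on times, forms, linear subspaces, nodes of the tree, or the large parameters $X,\Delta,K$.

Throughout, $L\subset\R^n$ is an affine subspace of dimension $d\ge1$ and codimension $m=n-d$, and $U\subset\R^k$ is open. A $C^l$ map $\varphi:U\to L$ is \emph{$l$-non-degenerate in $L$} at $x$ if its partial derivatives of orders $1,\dots,l$ at $x$ span the direction of $L$. A set $S\subset U$ is HAW on $U$ if $S\cup(\R^k\setminus U)$ is HAW in the sense of \cite{BFKRW}. For $k=1$ this is the same as absolute winning.

\subsection{Main results}
We begin with curves. Let $1\le d<n$, and let $\bc:[0,1]\to\R^d$ be a $C^d$ curve with $\det(\bc',\dots,\bc^{(d)})\ne0$ everywhere. A \emph{copy} of $\bc$ is a curve $\varphi=\iota\circ\bc$, where $\iota:\R^d\to\R^n$ is an affine embedding. Its type is that of $\iota(\R^d)$.

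Every non-constant $C^n$ curve in $\R^n$ has an arc which is either non-degenerate or such a copy. Indeed, take the largest $d$ for which $\varphi',\dots,\varphi^{(d)}$ are independent somewhere. If $d<n$, their span is locally constant there. So the next theorem covers the curves that Theorem \ref{thm:yang} leaves out.

\begin{theorem}\label{thm:curves}
Let $\bc$ be as above, and let $\psi$ be a gauge with $\psi(H)=H^{o(1)}$.
\begin{enumerate}
\item Suppose $\gamma(\psi)>\lfloor dn/(d+1)\rfloor$. If $W$ is a countable set of weights and the copy $\varphi$ has type $(\br,\psi)$ for each $\br\in W$, then
\[\dim_H\Big(\bigcap_{\br\in W}\Bad(\br)\cap\varphi([0,1])\Big)=1 .\]
\item Suppose $\gamma(\psi)\le\lfloor dn/(d+1)\rfloor$, and let $\br$ be a positive weight. Then for a dense set of embeddings, the copy $\varphi$ has type $(\br,\psi)$ and $\Bad(\br)\cap\varphi([0,1])=\emptyset$.
\item Let $\br$ be a positive weight. The set $\varphi^{-1}(\Bad(\br))$ is absolute winning on $(0,1)$ for every copy of type $(\br,\psi)$ if and only if $\gamma(\psi)=\infty$.
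\end{enumerate}
\end{theorem}

As in Theorem \ref{thm:yang}, the weights in $W$ may approach the boundary of the simplex. The constant $c$ in the type condition may depend on the weight. For manifolds the critical exponent is
\[\Gamma(m,l)=\Big\lfloor\frac{l(m+l)}{l+1}\Big\rfloor .\]

\begin{theorem}\label{thm:manifolds}
Let $\varphi:U\to L$ be a $C^l$ map, and let $L$ have type $(\br,\psi)$ for each $\br$ in a countable set $W$ of weights. Put $\mathcal B=\bigcap_{\br\in W}\varphi^{-1}(\Bad(\br))$.
\begin{enumerate}
\item If $\varphi$ is $l$-non-degenerate in $L$ at some point and $\gamma(\psi)>\Gamma(m,l)$, then $\dim_H\mathcal B=k$.
\item If $\varphi$ is $l$-non-degenerate in $L$ everywhere and $\gamma(\psi)=\infty$, then $\mathcal B$ is HAW on $U$.
\end{enumerate}
The exponent in (1) is sharp. Let $k,l,m\ge1$ and $k+l-1\le d<\binom{k+l}{l}$, and let $\br$ be a positive weight in dimension $d+m$. Then there are a $d$-dimensional $L$ of type $(\br,(\log\log16H)^{\Gamma(m,l)})$ and a polynomial embedding $(0,1)^k\to L$, everywhere $l$-non-degenerate in $L$, whose image misses $\Bad(\br)$.
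\end{theorem}

The space $\R^n$ has type $(\br,H)$ for every weight, so Theorem \ref{thm:yang} is included. The threshold is not a property of $L$ alone. For $L$ itself it is $\Gamma(m,1)=\lceil m/2\rceil$, and for a curve spanning $L$ it is strictly larger when $d\ge2$. For instance, there is a plane in $\R^3$ of type $(\br,(\log\log16H)^2)$ in which $\Bad(\br)$ has full dimension in every open set but misses an ellipse.

With no hypothesis on $L$, the only obstruction to winning comes from the very sparse set of forms that almost vanish on $L$.

\begin{theorem}\label{thm:structure}
Let $\varphi:U\to L$ be $l$-non-degenerate in $L$ everywhere, let $\br$ be a weight, and let $\gamma(\psi)=\infty$. Let $S$ be the set of $x\in U$ such that
\[\inf\{H(f)|f(\varphi(x))|: f\text{ admissible},\ H(f)\|f\|_L\le\psi(H(f))\}>0 .\]
Then $\varphi^{-1}(\Bad(\br))=S\cap\cH$ for a HAW set $\cH$. In particular, $\varphi^{-1}(\Bad(\br))$ is HAW on $U$ if and only if $S$ is.
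\end{theorem}

\begin{corollary}\label{cor:any}
Suppose that the first coordinate of $\bc(x)$ is $x$. For every positive weight $\br$ and every non-empty compact $\cK\subset(0,1)$, some copy $\varphi$ of $\bc$ has $\varphi^{-1}(\Bad(\br))=\cK\cap\cH$ with $\cH$ absolute winning. Every number in $(0,1]$ occurs as $\dim_H\varphi^{-1}(\Bad(\br))$.
\end{corollary}

\begin{remark}
For $k\ge2$ the exponent $\Gamma(m,l)$ is sharp for the class of $l$-non-degenerate manifolds. We do not determine the exponent of each individual manifold, as we do for curves. For $k\ge2$ we also treat the boundary case $\gamma(\psi)=\Gamma(m,l)$ only for the pure power.
\end{remark}

\subsection{Bounded orbits and the method of proof}
A point is badly approximable when a certain diagonal trajectory of lattices is bounded, so we have to keep the covolumes of all sublattices away from zero. We perturb the covolumes by a convex function of the rank, as in \cite{EMM}, so that at most one sublattice of each rank is a threat at a given time and scale. A Cantor construction then disposes of all forms except those that are very small on all of $L$.

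The remaining forms, up to height $\exp(e^X)$, are organized in a tree with $O(X)$ branches at each vertex. At each vertex their restrictions to $L$ are confined to a linear system, and along a path the dimensions $\nu_i$ of these systems add up to at most $m-1$. Away from the zeros of a Wronskian, a member of a $\nu$-dimensional system vanishes to order at most $\nu-1$. A non-divergence estimate in the style of \cite{KM}, with no loss in the exponent, leads to
\[\Gamma(m,l)=l+\max\Big\{\sum_i\min(l,\nu_i-1):\sum_i\nu_i\le m-1\Big\}.\]
For the converse we show that such trees can be prescribed. This construction is in the spirit of the parametric geometry of numbers \cite{DFSU}.

\subsection{The organization of the paper}
\begin{itemize}
\item \S\ref{sec:prelim} contains facts on forms, non-degenerate maps and sublattices.
\item \S\ref{sec:cantor} sets up the Cantor construction.
\item \S\ref{sec:count} counts the times at which a form is small on all of $L$.
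\item \S\ref{sec:proof} proves the positive results. It is split into a generic case and a dangerous case.
\item \S\ref{sec:sharp} constructs the examples.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Dual form of approximation}
Let $\varphi$ be $l$-non-degenerate in $L$ at $x_0$. Let $\cA$ be the space of real forms, $\pi f=f\circ\varphi$, and $\cF=\pi\cA$. Then $\cF$ is isomorphic to the space of affine functions on $L$, and we give it the norm $\|\pi f\|=\|f\|_L$.

\begin{assumption}
Whenever a single weight is under discussion, we assume that $\tau:=\min_i r_i>0$.
\end{assumption}

This loses nothing. Admissible forms do not involve the coordinates of weight zero, so we may project these away. The projection replaces $\cF$ by a subspace, preserves $l$-non-degeneracy and the type, and does not increase $m$. If it maps $L$ to a point, then $L\subset\Bad(\br)$ as soon as $L$ has type $(\br,1)$, and there is nothing to prove.

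For $t\in\R$ put $\ba_f(t)=(e^{-r_1t}a_1,\dots,e^{-r_nt}a_n)$ and
\[|f|_t=|\ba_f(t)|,\qquad \|f\|_{t,x}=\max\{|f|_t,e^t|\pi f(x)|\},\qquad \|f\|_t=\max\{|f|_t,e^t\|\pi f\|\}.\]
For $v\ge0$ we have $e^{-v}|f|_t\le|f|_{t+v}\le e^{-\tau v}|f|_t$. For non-constant $f$,
\begin{equation}\label{eq:height}
H(f)\le e^t\max\{1,|f|_t\}^{1/\tau},\qquad |f|_{\log H(f)}\le\sqrt n .
\end{equation}
Define $t(f)$ by $|f|_{t(f)}=1$. Then $H(f)\le e^{t(f)}\ll H(f)$. Together with \eqref{eq:dual} this gives the following lemma.

\begin{lemma}\label{lem:dani}
If $\|f\|_{t,x}$ is bounded away from zero over all non-zero integer forms $f$ and integers $t\ge0$, then $\varphi(x)\in\Bad(\br)$. If $L$ has type $(\br,1)$, then $\|f\|_t\gg1$ for all non-constant integer forms $f$ and all real $t$.
\end{lemma}

\subsection{Non-degenerate maps}
Let $\jet_\rho g(x)$ be the vector of all $\rho^{|\mathbf i|}\partial^{\mathbf i}g(x)$ of order $|\mathbf i|\le l$, and let $\jet^{<\nu}_\rho g(x)$ be its part of order less than $\nu$. Let $g_B$ be the Taylor polynomial of $g$ of degree $l$ at the centre of the cube $B$.

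\begin{lemma}\label{lem:taylor}
There is a neighbourhood $U_0$ of $x_0$ such that, uniformly for cubes $B\subset U_0$ of side $\rho$, points $x\in B$ and $g\in\cF$,
\[\|g\|_B\asymp|\jet_\rho g(x)|\gg\rho^l\|g\|,\qquad |\jet_\rho(g-g_B)(x)|=o(\rho^l)\|g\|\quad(\rho\to0).\]
In particular, if $B'\subset B$ has side $\rho'$, then
\begin{equation}\label{eq:doubling}
\|g\|_{B'}\gg(\rho'/\rho)^l\|g\|_B .
\end{equation}
\end{lemma}

\begin{proof}
No non-zero element of $\cF$ has vanishing $l$-jet at $x_0$. So $|\jet_1g(x)|\gg\|g\|$ near $x_0$, which gives the lower bound. The estimate for $g-g_B$ is Taylor's theorem. For polynomials of degree at most $l$ the relation $\|g\|_B\asymp|\jet_\rho g(x)|$ is an equivalence of norms. The other two estimates transfer it from $g_B$ to $g$.
\end{proof}

In \S\S\ref{sec:prelim}--\ref{sec:proof} all cubes lie in $U_0$, and $B_0$ is a fixed one. Thus $\|g\|_{B_0}\asymp\|g\|$ on $\cF$.

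\subsection{Sublattices and exterior powers}
Let $V\subset\cA$ be a rational subspace, and let $f_1,\dots,f_j$ be a basis of its lattice $V_\Z$ of integer forms. Define
\[h_V(t)=\log\Big|\bigwedge_i\ba_{f_i}(t)\Big|,\qquad
P_{V,t}(x)=e^t\sum_i(-1)^{i-1}\pi f_i(x)\bigwedge_{i'\ne i}\ba_{f_{i'}}(t),\]
\[p_V(t,B)=\log\|P_{V,t}\|_B,\qquad u_V(t,B;\sigma)=\max\{h_V(t),\,p_V(t,B)-\sigma\}.\]
We omit $\sigma$ when it is zero. We have $u_{\{0\}}=0$ and $u_{\cA}(t,B)=0$. The components of $P_{V,t}$ belong to $\cF$. For $1\le\dim V\le n$ and $v\ge0$,
\begin{equation}\label{eq:rates}
\begin{gathered}
h_V(t)-v\le h_V(t+v)\le h_V(t)-\tau v,\\
p_V(t,B)+\tau v\le p_V(t+v,B)\le p_V(t,B)+v .
\end{gathered}
\end{equation}
If $V\ne\cA$ contains the constant form $1$, then $h_V=-\infty$ and $p_V(t,B)\ge\tau t$ for $t\ge0$. If $1\notin V$, then $|\cdot|_t$ is a norm on $V$, and computing in an orthonormal basis gives
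\begin{equation}\label{eq:ratio}
e^{p_V(t,B)-h_V(t)}=\max_{0\ne f\in V}\frac{e^t\|\pi f\|_B}{|f|_t}.
\end{equation}

For any Euclidean norm on $\cA$, the covolumes of the lattices $V_\Z$ satisfy \cite[Lemma 5.6]{EMM}
\begin{equation}\label{eq:cov}
\cov(V+V')\cov(V\cap V')\le\cov(V)\cov(V').
\end{equation}

\begin{lemma}\label{lem:submod}
For fixed $t,B,\sigma$ we have $u_{V+V'}+u_{V\cap V'}\le u_V+u_{V'}+3$.
\end{lemma}

\begin{proof}
Let $c_V(y)$ be the covolume for the norm $(e^{2t-2\sigma}f(y)^2+|f|_t^2)^{1/2}$. It is the length of a vector that depends affinely on $y\in\R^n$. Its maximum on the convex hull of $\varphi(B)$ therefore lies between $e^{u_V}$ and $\sqrt2e^{u_V}$.

Take maximum points of $c_{V+V'}$ and of $c_{V\cap V'}$, and their midpoint. By the triangle inequality, each of these two functions is below a third of its maximum at no more than one of the three points. Apply \eqref{eq:cov} at a point where neither is, and note that $\log18<3$.
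\end{proof}

The next lemma passes from a sublattice to a single form by running time backwards. A similar step occurs in \cite[\S3]{DS}.

\begin{lemma}\label{lem:descent}
Let $V\ne\{0\}$, $1\notin V$ and $u_V(t,B;\sigma)\le b$. Then there are $t'\le t$ and a non-zero $f\in V_\Z$ with
\[e^{t'-\sigma}\|\pi f\|_B\le|f|_{t'}\ll e^{(b-\tau(t-t'))/\dim V}.\]
\end{lemma}

\begin{proof}
Let $t'\le t$ be the largest time with $p_V(t',B)-\sigma\le h_V(t')$. Either $t'=t$ or equality holds. In both cases $h_V(t')\le b-\tau(t-t')$ by \eqref{eq:rates}. Now use Minkowski's theorem and \eqref{eq:ratio}.
\end{proof}

By Lemmas \ref{lem:dani} and \ref{lem:descent}, if $L$ has type $(\br,1)$ then
\begin{equation}\label{eq:lower}
u_V(t,B_0)\ge-O(1)\qquad\text{whenever $1\notin V$ or $t\ge0$.}
\end{equation}

\section{A Cantor like construction}\label{sec:cantor}

\begin{definition}
A \emph{tree} of ratio $R$ is a rooted tree whose nodes are cubes, with root $B_0$. Each node has a finite non-empty set of children, which are contained in it and are $R$ times smaller. A branch $(B_s)_{s\ge0}$ has an \emph{endpoint} $x\in\bigcap B_s$. A \emph{random branch} chooses each successive child uniformly.

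Let $F$ be a vector function with at most $2^n$ components, all in $\cF$. It is \emph{frozen} on $B$ if $\max_B|F|\le2\min_B|F|$. A subspace $E\subset\cF$ of dimension $\nu\ge1$ is \emph{tame} on a cube $B$ of side $\rho$ if
\[|\jet^{<\nu}_\rho g(x)|\ge c_0|\jet_\rho g(x)|\qquad(g\in E,\ x\in B).\]
The constant $c_0=c_0(k,l)\in(0,1)$ is fixed in Lemma \ref{lem:cubes}.

A tree is \emph{$\theta$-good} if, for every node and every $F$, the proportion of children on which $F$ is not frozen is at most $\theta$. It is \emph{$\theta$-regular} if, in addition, for every node and every $E$ the proportion of children on which $E$ is not tame is at most $\theta$.
\end{definition}

Being frozen and being tame both pass to subcubes. If $E$ is tame on $B$, then Lemma \ref{lem:taylor} improves \eqref{eq:doubling} to
\begin{equation}\label{eq:tame}
\|g\|_{B'}\gg(\rho'/\rho)^{\dim E-1}\|g\|_B\qquad(g\in E).
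\end{equation}
In a $\theta$-good tree with $\theta<1$, a non-zero $g\in\cF$ almost surely becomes frozen along a random branch. So it almost surely does not vanish at the endpoint.

\begin{lemma}\label{lem:cubes}
There is $C=C(k,l)$ with the following property. Let $R\ge2$ be an integer and let $B_0$ be small enough. Then the tree obtained by repeatedly cutting into $R^k$ equal cubes is $(C/R)$-regular.
\end{lemma}

\begin{proof}
Here implied constants depend only on $k$ and $l$. Call a polynomial $Q$ \emph{steady} on $B'$ if its oscillation on $B'$ is at most $\frac12\|Q\|_{B'}$.

We first show that a polynomial of degree at most $2l^2$ is steady on all but $O(R^{k-1})$ children of a node. Rescale the node to the unit cube. If $Q$ is not steady on a child $B'$, then $\|\partial_iQ\|_{B'}\gg R\|Q\|_{B'}$ for some $i$. Hence, for some $c\gg1$, we have $|\partial_iQ|>cR|Q|$ on a subset of $B'$ of measure $\gg R^{-k}$. On a line in the $i$th direction, this inequality can hold only within $O(1/R)$ of a complex root of $Q$. So the set where it holds has measure $O(1/R)$, and the claim follows.

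Let $B$ be a node of side $\rho$, and put $\rho'=\rho/R$. By Lemma \ref{lem:taylor},
\begin{equation}\label{eq:approx}
|\jet_{\rho'}(g-g_B)(x)|=o(1)|\jet_{\rho'}g(x)|\qquad(g\in\cF,\ x\in B),
\end{equation}
as $\rho\to0$ with $R$ fixed. Therefore $F$ is frozen on each child on which $|F_B|^2$ is steady.

Tameness is automatic for $\nu>l$, so let $\nu\le l$. Take a basis $g_1,\dots,g_\nu$ of $\{g_B:g\in E\}$ and put
\[Q(x)=|\jet^{<\nu}_{\rho'}g_1(x)\wedge\dots\wedge\jet^{<\nu}_{\rho'}g_\nu(x)|^2 .\]
Let $B'$ be a child on which $Q$ is steady. A change of basis only multiplies $Q$ by a constant, so we may assume that the basis is orthonormal for the normalized measure on $B'$.

Any $\nu$ independent polynomials have a non-zero generalized Wronskian formed with derivatives of order less than $\nu$ \cite[Lemma 1]{Roth}. By compactness of the set of orthonormal frames, $\|Q\|_{B'}\gg1$. Hence $Q\gg1$ on all of $B'$. Since $|\jet_{\rho'}g_i|\ll1$ on $B'$, the polynomials $g_B$ satisfy the inequality of tameness on $B'$ with a constant depending only on $k,l$. Call it $2c_0$. By \eqref{eq:approx}, $E$ is tame on $B'$.
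\end{proof}

A non-empty closed set $\cK\subset\R^k$ is \emph{hyperplane diffuse} if there is $\beta>0$ such that, for all $x\in\cK$ and all small $\varrho$, the set $\cK\cap B(x,\varrho)$ lies in the $\beta\varrho$-neighbourhood of no hyperplane. We use the following criterion, which goes back to \cite{BHNS}.

\begin{theorem}[{\cite[\S2]{BNY21}}]\label{thm:haw}
A Borel subset of $\R^k$ is HAW if and only if it meets every hyperplane diffuse set.
\end{theorem}

\begin{lemma}\label{lem:diffuse}
If $\cK$ is hyperplane diffuse and $x_0\in\cK$, there is a $\frac18$-good tree of cubes centred in $\cK$.
\end{lemma}

\begin{proof}
Let $D$ be the dimension of the space of polynomials of degree at most $2l$, and fix a norm on this space. We claim that there is $c>0$ with the following property. If a small cube centred in $\cK$ is rescaled to $[-1,1]^k$, then the image of $\cK$ contains $8D$ points of $(-\frac12,\frac12)^k$ such that each polynomial $Q$ of norm one has $|Q|\ge c$ at all but $D$ of them.

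If not, pass to a Hausdorff limit $\cK_\infty\ni0$ of counterexamples with $c$ and the side tending to zero. The limit is diffuse at its points in the open cube. Suppose that a non-zero polynomial vanishes on $\cK_\infty\cap(-\frac12,\frac12)^k$, and take one of least degree. Its gradient is non-zero at some point of this set. Near that point $\cK_\infty$ lies in a smooth hypersurface, which contradicts diffuseness. So no such polynomial exists. We can therefore choose $8D$ points of the set, one at a time, so that any $D$ of them impose independent conditions. Nearby points of the counterexamples have the claimed property with a fixed $c$, a contradiction.

Take these points as the centres of the children, with $R$ large in terms of $c$. Then every $Q$ is steady on at least $\frac78$ of the children. We conclude by \eqref{eq:approx} as before.
\end{proof}

A \emph{request} at a node of depth $s$ is a pair $(F,D)$, where $D$ is a positive integer. Its \emph{cost} is $2^{-D}$. A branch through the node \emph{obeys} it if $F$ is frozen on $B_{s+D}$. The following potential argument is of the kind used in \cite{FSU}.

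\begin{lemma}\label{lem:requests}
Suppose that requests of total cost at most $\frac14$ are made at each node of a $\frac18$-good tree. Then there is a subtree in which every node keeps at least half of its children and every branch obeys all requests made along it.
\end{lemma}

\begin{proof}
For a node $B$ of depth $s$, let $\Phi(B)=\sum2^{s-s'-D}$. The sum runs over the requests $(F,D)$ made at $B$ or at an ancestor, of depth $s'$, for which $F$ is not frozen on $B$. Then $\Phi(B_0)\le\frac14$.

Suppose $\Phi(B)\le\frac12$. The old requests contribute on average at most $2\cdot\frac18\cdot\frac12$ to $\Phi$ at a child. So they contribute at most $\frac14$ for at least half of the children, and these children have $\Phi\le\frac12$. Keep them. A request that is not obeyed would contribute $1$ to $\Phi$.
\end{proof}

Passing to such a subtree at most doubles $\theta$.

\section{Counting dangerous times}\label{sec:count}

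In this section $L$ has type $(\br,1)$ and $X,\Delta\ge1$. Let $V(t)$ be the span of the integer forms with $\|f\|_t\le e^\Delta$. An integer $t\in[0,e^X]$ is \emph{dangerous} if $V(t)\ne\{0\}$.

\begin{proposition}\label{prop:count}
There are sets $\cD_0,\dots,\cD_m$ covering the dangerous times, and families $\cE_i$ of non-zero subspaces of $\cF$, with the following properties.
\begin{enumerate}
\item $\cD_0\subset[0,O(\Delta)]$, $\ \sharp\cD_p\ll\Delta X^p$ and $\sharp\cE_i\ll X^i$.
\item Let $t\in\cD_p$ with $p\ge1$. Then $1\notin V(t)$, and there are $E_i\in\cE_i$ for $1\le i<p$ such that $\sum_i\dim E_i\le m-1$ and
\begin{equation}\label{eq:close}
e^t\dist(\pi f,E_i)\le|f|_t\qquad(f\in V(t)).
\end{equation}
\end{enumerate}
In particular there are $O(\Delta X^m)$ dangerous times.
\end{proposition}

The proof iterates a gap principle.

\begin{lemma}\label{lem:gap}
There is a constant $C$ with the following property. Let $V$ be a rational subspace, $1\le\nu\le\dim V$ and $t_0\in\R$. Assume one of the following.
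\begin{enumerate}
\item[(i)] $V=\cA$, $\nu=d+1$ and $t_0=0$.
\item[(ii)] $1\notin V$, and every subspace of $V$ of codimension less than $\nu$ contains an $f\ne0$ with $e^{t_0}\|\pi f\|\ge|f|_{t_0}$.
\end{enumerate}
Let $v\ge C\Delta$ and $I=[t_0+v,\ t_0+v+\tau v/(2n)]$. Let $V'$ be spanned by the $f\in V_\Z$ with $\|f\|_t\le e^\Delta$ for some $t\in I$. Then $\dim V'\le\dim V-\nu$ and $1\notin V'$.
\end{lemma}

\begin{proof}
The forms in question have $\|f\|_{t_0+v}\le e^{\Delta+\tau v/(2n)}$. Let $V''\ne\{0\}$ be spanned by at most $n$ of them. Hadamard's inequality gives $p_{V''}(t_0+v,B_0)\le n\Delta+\tau v/2+O(1)$. For large $C$, \eqref{eq:rates} then gives
\begin{equation}\label{eq:gap}
p_{V''}(t_0,B_0)\le-\tau v/4 .
\end{equation}

Suppose that we can take $\dim V''=\dim V-\nu+1$, a number which is at most $n$. Then $V''$ contains an $f\ne0$ with $e^{t_0}\|\pi f\|\gg|f|_{t_0}$. In case (i) this is because $V''$ meets a fixed complement of $\ker\pi$. By \eqref{eq:ratio}, or trivially if $1\in V''$, we get $p_{V''}(t_0,B_0)\ge h_{V''}(t_0)-O(1)$. For large $C$ this and \eqref{eq:gap} contradict \eqref{eq:lower}. So $\dim V'\le\dim V-\nu$.

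Finally, $1\in V'$ is possible only in case (i). It would give $p_{V'}(0,B_0)\ge0$, contrary to \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
We build generations of pairs $(V,I)$. Here $I\subset[0,e^X]$ is an interval and $V$ is a rational subspace containing $V(t)$ for all $t\in I$. Pairs with no dangerous time are discarded. Any interval of length at most $e^X$ to the right of $t_0+C\Delta$ is covered by $O(X)$ intervals of the kind in Lemma \ref{lem:gap}.

Let $\cD_0$ consist of the dangerous times in $[0,C\Delta]$. Case (i) of the lemma covers the other dangerous times by $O(X)$ pairs with $\dim V\le m$ and $1\notin V$. These form the first generation.

Let $(V,I)$ belong to generation $i$. Consider the singular values of $e^t\pi:(V,|\cdot|_t)\to\cF$ in decreasing order. Each is identically zero or increases continuously from $0$ to $\infty$. Let $t_\nu$ be the time at which the $\nu$th one equals $1$, and put $t_\nu=\infty$ if there is none. When $t_\nu<\infty$, the min-max principle gives (ii) with $t_0=t_\nu$.

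For such $\nu$ let $E(V,\nu)\subset\cF$ be the span of the first $\nu$ singular directions at time $t_{\nu+1}$. If $t_{\nu+1}=\infty$, let it be $\pi V$. It has dimension $\nu$, and
\[e^t\dist(\pi f,E(V,\nu))\le|f|_t\qquad(f\in V,\ t\le t_{\nu+1}).\]
Put these subspaces into $\cE_i$.

If $t\in I$ is dangerous and $t\le t_1$, then some non-zero $f\in V_\Z$ has $\|f\|_{t_1}=|f|_{t_1}\le e^{\Delta-\tau(t_1-t)}$. By Lemma \ref{lem:dani}, $t_1-t\le C\Delta$ after enlarging $C$. Put into $\cD_i$ the $O(\Delta)$ dangerous times of $I$ that lie within $C\Delta$ of some $t_\nu$. Every other dangerous time of $I$ lies in some $I\cap[t_\nu+C\Delta,t_{\nu+1}]$. By Lemma \ref{lem:gap}, we can cut this interval into $O(X)$ pieces $I'$ and obtain pairs $(V',I')$ with $V'\subset V$ and $\dim V'\le\dim V-\nu$. These belong to generation $i+1$.

Generation $i$ has $O(X^i)$ pairs. Along a line of descent the dimension starts at $m$ or less, stays positive, and drops by at least $\dim E(V,\nu)$ at each step. All the assertions follow.
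\end{proof}

\section{Proof of the main result}\label{sec:proof}

For $A>0$ let $\cR_A$ be the set of admissible forms with
\[H(f)\|\pi f\|\le(\log\log16H(f))^A .\]
It has finitely many elements of bounded height. Let $S_A$ be the set of $x$ with $\inf_{f\in\cR_A}H(f)|\pi f(x)|>0$. The generic case deals with the forms outside $\cR_A$, and the dangerous case with those inside.

In both cases it helps to make frozen covolumes exactly constant. Along a branch put
\[p_V^*(t,B_s)=p_V(t,B_{\min(s,s')}),\]
where $s'\le\infty$ is the first depth at which $P_{V,t}$ is frozen. Define $u_V^*$ with $p_V^*$ in place of $p_V$. Then $u_V\le u_V^*\le u_V+\log2$. The function $u^*_V$ is non-increasing along a branch, and it is constant once $P_{V,t}$ is frozen. By Lemma \ref{lem:submod},
\begin{equation}\label{eq:submod}
u^*_{V+V'}+u^*_{V\cap V'}\le u^*_V+u^*_{V'}+5 .
\end{equation}

\subsection{The generic case}

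\begin{proposition}\label{prop:generic}
Let $L$ have type $(\br,1)$, and fix a tree. There is $A$ such that for every $\epsilon>0$ one can make requests of total cost at most $\epsilon$ at each node with the following effect. If a branch obeys them and its endpoint $x$ lies in $S_A$, then $\varphi(x)\in\Bad(\br)$.
\end{proposition}

\begin{proof}
Put
\begin{equation}\label{eq:age}
N(t,B)=\log\max_{x,x'\in B}\Big|\big(e^{(1+r_i)t}(\varphi_i(x)-\varphi_i(x'))\big)_{1\le i\le n}\Big| .
\end{equation}
Then $1\le N(t+1,B)-N(t,B)\le2$. Along a branch $N(t,B_s)$ decreases to $-\infty$, and by \eqref{eq:doubling} it does so in steps of size $O(1)$. For $x,x'\in B$ we have $e^t|\pi f(x)-\pi f(x')|\le e^{N(t,B)}|f|_t$.

Let $\mu(t)=\log\min\|f\|_t$, the minimum being over non-zero integer forms. Taking $f=1$ shows that $\mu(t)\le t+O(1)$. Let $\eta\in(0,1)$ be small in terms of $n$ and $\tau$, let $A'$ be large, and put
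\[\Delta(t)=\max\{\eta\mu(t),\ A'\log\log(t+16)\}.\]
For integers $K\ge K_0$ and $t\ge0$, a node $B$, and a rational subspace $V$ of dimension $j$, define
\begin{gather*}
M=\max\{0,\min\{\Delta(t),\ \eta N(t,B)-K\}\},\qquad Z=M+K,\\
w_V=u_V^*(t,B)-j^2M+j(n+1-j)K,\qquad w=\min_{V\ne\cA}w_V\le0 .
\end{gather*}
Call $V\ne\cA$ \emph{minimal} if $w_V=w$, and \emph{critical} if $w_V\le w+Z/2$. A critical subspace satisfies
\begin{equation}\label{eq:critical}
u_V(t,B)\le(n^2+1)M .
\end{equation}
On passing to a child, $M$ does not increase. Moreover $M$, $w$ and all $w_V$ change by at most a constant $C_0\ge1$, which is independent of $\eta,A',K,t$. Put $c=1/(16C_0)$.

\smallskip\noindent\emph{The requests.}
At the node $B$, consider each $K\ge K_0$, each $t$ with $N(t,B)\ge0$, and each $1\le j\le n$. If exactly one subspace $V$ of dimension $j$ is critical, request $(P_{V,t},\lceil cZ\rceil)$. For a given $K$ the cost is at most
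\[n2^{-cK}\Big(\sum_{t\ge0}2^{-c\Delta(t)}+\sum_{i\ge0}2^{-c\max(0,\eta i-K)}\Big).\]
By Proposition \ref{prop:count}, $\sum_{t\le e^X}2^{-c\eta\max(0,\mu(t))/2}\ll X^m$. So the range $e^{X/2}<t\le e^X$ contributes $O(X^{m-cA'(\log2)/2})$ to the first sum. Fix $A'$ so that this exponent is negative. The cost for $K$ is then $O(K2^{-cK})$, and the total cost is at most $\epsilon$ when $K_0$ is large.

\smallskip
Now take a branch that obeys the requests and ends at $x\in S_A$. The value of $A$ is specified in Step 4. Fix $K\ge K_0$, large in terms of everything so far, including $x$. By Lemma \ref{lem:dani} it suffices to prove, by induction on $t$, that
\begin{equation}\label{eq:induction}
\|f\|_{t,x}\ge e^{-(n+1)K}\quad\text{for all non-zero integer forms } f.
\end{equation}
This is trivial for $t\le K$, so let $t>K$. By the induction hypothesis and Minkowski's theorem, there is $C_1=C_1(n)$ such that
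\begin{equation}\label{eq:earlier}
u_V(t',B_s)\ge-C_1K\qquad\text{for all $V$, all $s$ and all integers } 0\le t'<t .
\end{equation}

\smallskip\noindent\emph{Step 1. At each node $B$ of the branch, the critical subspaces form a chain.}
In this step implied constants depend only on $n$ and $\tau$. Suppose that $V$ and $V'$ are critical and incomparable. The function $j^2M-j(n+1-j)K$ is a quadratic in $j$ with leading coefficient $Z$. So \eqref{eq:submod} gives
\[w_{V+V'}+w_{V\cap V'}\le w_V+w_{V'}+5-2Z<2w .\]
This forces $V+V'=\cA$. It also forces $M>0$, since otherwise $w_\cA=0\ge w$. Hence $Z\le\eta N(t,B)\le3\eta t$.

By \eqref{eq:critical} and \eqref{eq:rates}, there is a positive integer $v=O(Z)$ with $p_V(t-v,B)<-C_1K$. We have $v\le t$ because $\eta$ is small. So \eqref{eq:earlier} gives $h_V(t-v)\ge-C_1K$, and therefore $h_V(t)\ge-O(Z)$. The same holds for $V'$. By \eqref{eq:ratio},
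\begin{equation}\label{eq:flat}
e^t\|\pi f\|_B\le e^{O(Z)}|f|_t\qquad(f\in V\cup V').
\end{equation}
Together with \eqref{eq:earlier} at time $t-1$, this gives $h_{V\cap V'}(t)\ge u_{V\cap V'}(t,B)-O(Z)\ge-O(Z)$.

Let $x_1,x_2$ attain the maximum in \eqref{eq:age}. Give $\cA$ the Euclidean norm
\[\big(|f|_t^2+e^{2t}\pi f(x_1)^2+e^{2t}\pi f(x_2)^2\big)^{1/2}.\]
Then $\cov(\cA)=(2+e^{2N(t,B)})^{1/2}$ and $\cov(V\cap V')\ge e^{-O(Z)}$. By \eqref{eq:flat} and \eqref{eq:critical}, $\cov(V)$ and $\cov(V')$ are at most $e^{O(Z)}$. Now \eqref{eq:cov} gives $N(t,B)=O(Z)$. For small $\eta$ this contradicts $Z\le\eta N(t,B)$.

\smallskip
Let $V_0$ be the largest critical subspace at $B_0$, and let $s^*$ be the first depth with $N(t,B_{s^*})<0$.

\smallskip\noindent\emph{Step 2. For each $s\le s^*$, some subspace of $V_0$ is minimal at $B_s$.}
This is clear for $s=0$. Let $V'\subset V_0$ be minimal at $B_{s-1}$, and suppose that some $V\not\subset V_0$ is minimal at $B_s$. Let $Z_s$ be the value of $Z$ at $B_s$, and put $i=\lfloor Z_s/(4C_0)\rfloor$.

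The subspace $V$ is critical at every ancestor of $B_s$ at most $i$ levels up. It is not critical at $B_0$, so $i<s$. By Step 1, $P_{V,t}$ was requested at $B_{s-i}$, with delay $\lceil cZ_{s-i}\rceil\le\lceil2cZ_s\rceil\le i-1$. So $P_{V,t}$ is frozen on $B_{s-1}$.

Both $V$ and $V'$ are critical at $B_s$, so $V'\subsetneq V$ by Step 1. From $B_{s-1}$ to $B_s$, the value $u_V^*$ is unchanged, while $u^*_{V'}$ and $M$ do not increase. Hence $w_V-w_{V'}$ does not decrease, and $V'$ is still minimal at $B_s$.

\smallskip\noindent\emph{Step 3. Forms outside $V_0$.}
At $B_{s^*}$ we have $M=0$, so $w_\cA\ge w$ as well. Let $V'\subset V_0$ be minimal there, and let $f\notin V_0$ be an integer form. From $w_{V'+\R f}\ge w_{V'}$ we get $u^*_{V'+\R f}-u^*_{V'}\ge-nK$. By \eqref{eq:submod}, $u_{\R f}(t,B_{s^*})\ge-nK-6$. Since $N(t,B_{s^*})<0$, it follows that $\|f\|_{t,x}\ge e^{-nK-7}$. This gives \eqref{eq:induction}.

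\smallskip\noindent\emph{Step 4. Forms in $V_0$.}
We may assume that $f\in V_0$ is a non-constant integer form with $|f|_t\le1$. By \eqref{eq:critical},
\[u_{V_0}(t,B_0)\le(n^2+1)\Delta(t)<\tau t,\]
so $1\notin V_0$. Put $v=(n^2+2)\Delta(t)/\tau$. Then $p_{V_0}(t-v,B_0)\le-\Delta(t)$. Since $\Delta(t)$ is large, \eqref{eq:lower} gives $h_{V_0}(t-v)\ge-O(1)$, and so $h_{V_0}(t)\ge-v-O(1)$. By \eqref{eq:ratio},
\[e^t\|\pi f\|\le e^{C_2\Delta(t)},\qquad C_2=C_2(n,\tau).\]
In particular $\mu(t)\le C_2\Delta(t)$. We may assume $\eta C_2<1$, and then $\Delta(t)=A'\log\log(t+16)$. By \eqref{eq:height} and the type of $L$, we have $e^{t/2}\le H(f)\le e^t$. Therefore $f\in\cR_A$ with $A=C_2A'+1$. Since $x\in S_A$ and $K$ is large,
\[e^t|\pi f(x)|\ge H(f)|\pi f(x)|\ge e^{-K}.\]
This completes the induction.
\end{proof}

\subsection{The dangerous case}

\begin{proposition}\label{prop:dangerous}
Fix an $R^{-\alpha}$-regular tree of ratio $R$, where $\alpha>0$. Let $L$ have type $(\br,\psi)$ with $\alpha\gamma(\psi)>\Gamma(m,l)$. Then for every $A$, the endpoint $x$ of a random branch lies in $S_A$ almost surely.
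\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma(m,l)$ and $\theta=R^{-\alpha}$. Choose $\beta>1/\alpha$ and $\gamma',\gamma$ with $\beta\Gamma<\gamma'<\gamma<\gamma(\psi)$.

Almost surely $\pi f(x)\ne0$ for all admissible $f$. So it suffices to show that almost surely only finitely many $f\in\cR_A$ have $H(f)|\pi f(x)|\le1$. Let $X$ be a large power of $2$. Let $\Omega_X$ be the event that there is such a form $f_0$ with $t=\lceil\log H(f_0)\rceil\in(e^{X/2},e^X]$. We show that
\begin{equation}\label{eq:prob}
\mathbb P(\Omega_X)\le X^{1-\alpha\beta}(\log X)^{O(1)} .
\end{equation}
The Borel--Cantelli lemma then finishes the proof.

Apply Proposition \ref{prop:count} with $\Delta=(A+1)\log X$. Then $f_0\in V(t)$, and $t\in\cD_p$ for some $p\ge1$. Put $q=\lceil\beta\log X/\log R\rceil$, so that $\theta^q\le X^{-\alpha\beta}$. The probability that some $E\in\cE_i$ is not tame on $B_{iq}$ is $O(X^i\theta^{iq})=O(X^{1-\alpha\beta})$. We discard this event for every $i$. Now fix $t\in\cD_p$, with its subspaces $E_1,\dots,E_{p-1}$.

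\smallskip\noindent\emph{Step 1. The speed at which covolumes can fall.}
Put $\kappa_0=l$ and $\kappa_i=\min\{\kappa_{i-1},\dim E_i-1\}$. We have $\min(l,\nu-1)\le\frac{l}{l+1}\nu$ for all $\nu$. So the integer $\kappa_0+\dots+\kappa_{p-1}$ is at most $l+\frac{l(m-1)}{l+1}$, that is,
\begin{equation}\label{eq:kappa}
\kappa_0+\dots+\kappa_{p-1}\le\Gamma .
\end{equation}
Let $\kappa(s)=\kappa_i$ with $i=\min\{\lfloor s/q\rfloor,p-1\}$. We claim that for $\{0\}\ne V\subset V(t)$ and $s'\le s''$,
\begin{equation}\label{eq:speed}
u_V^*(t,B_{s'})-u_V^*(t,B_{s''})\le\log R\sum_{s'\le s<s''}\kappa(s)+O(1).
\end{equation}
Let $f\in V$, and let $g$ be the point of $E_i$ nearest to $\pi f$. By \eqref{eq:close},
\[\max\{|f|_t,e^t\|\pi f\|_B\}\asymp\max\{|f|_t,e^t\|g\|_B\}\]
for every node $B$. Split $[s',s'']$ at the points $q,2q,\dots,(p-1)q$. On each piece apply \eqref{eq:doubling} to $\pi f$, or \eqref{eq:tame} to $g$ for an $E_i$ that realizes $\kappa(s)$. Then \eqref{eq:speed} follows from \eqref{eq:ratio}.

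\smallskip\noindent\emph{Step 2. Stages.}
Let $J$ be a large integer independent of $X$. Put $\delta=\gamma'(\log X)/J$ and $\sigma_j=(J-j)\delta$ for $0\le j\le J$. Call a non-zero rational $V\subset V(t)$ \emph{$j$-small} at $B$ if
\[u_V^*(t,B;\sigma_j)\le2\delta(\dim V)^2 .\]
Then $V$ is also $j'$-small for $j'\le j$, and it stays $j$-small at all descendants of $B$. We need three facts.

(a) \emph{No subspace is $0$-small at $B_0$.} Otherwise Lemma \ref{lem:descent} gives $t'\le t$ and a non-constant integer form $f$ with
\[e^{t'-\sigma_0}\|\pi f\|\ll|f|_{t'}\ll e^{2n\delta-\tau(t-t')/n}.\]
By Lemma \ref{lem:dani}, $t-t'\ll\log X$. Hence $H(f)\gg1/\|\pi f\|\ge e^{t/2}$, and so $\psi(H(f))\gg X^\gamma$. On the other hand, \eqref{eq:height} gives
\[H(f)\|\pi f\|\ll e^{\sigma_0+2n\delta(1+1/\tau)}=X^{\gamma'(1+2n(1+1/\tau)/J)} .\]
Fix $J$ so that this exponent is less than $\gamma$. For large $X$ this contradicts the type of $L$.

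(b) \emph{If $f_0$ exists, then $\R f_0$ is $J$-small at some depth $O(\log X)$.} Indeed, $|f_0|_t\le\sqrt n$ and $e^t\|\pi f_0\|_{B_s}\ll1+e^\Delta R^{-s}$.

(c) \emph{Let $j<J$. If two distinct subspaces of equal dimension are $j$-small at $B$, then some subspace is $(j+1)$-small at $B$.} By \eqref{eq:submod}, their sum or their intersection is a subspace $V$ with
\[u_V^*(t,B;\sigma_j)\le2\delta(\dim V)^2-2\delta+\tfrac52\le2\delta(\dim V)^2-\delta .\]
This $V$ is non-zero, and it is $(j+1)$-small.

\smallskip\noindent\emph{Step 3. The probability of passing all stages.}
Suppose that $f_0$ exists. Let $b_j$ be the first depth at which some subspace is $j$-small, and let $V_j$ be such a subspace. By (a) and (b), $1\le b_0\le\dots\le b_J\ll\log X$. For $j\ge1$ let $a_j$ be the first depth at which $V_j$ is $(j-1)$-small. Then $b_{j-1}\le a_j\le b_j$.

With $\vartheta=2\delta(\dim V_j)^2$, we have
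\[h_{V_j}(t)\le\vartheta,\qquad p^*_{V_j}(t,B_{a_j-1})>\vartheta+\sigma_{j-1},\qquad p^*_{V_j}(t,B_{b_j})\le\vartheta+\sigma_j .\]
So $u^*_{V_j}(t,\cdot)$ falls by at least $\delta$ between the depths $a_j-1$ and $b_j$. Sum \eqref{eq:speed} over $j$ and absorb the two end terms of each range. This gives
\[\gamma'\log X\le\log R\sum_{j=1}^J\ \sum_{a_j\le s<b_j-1}\kappa(s)+O(1).\]
The ranges $[a_j,b_j-1)$ are disjoint and $\kappa(s)$ is non-increasing. If their total length were at most $pq$, then by \eqref{eq:kappa} the right side would be at most $\beta\Gamma\log X+O(1)$. This is impossible for large $X$. So the total length exceeds $pq$.

Suppose $a_j<b_j$. By (c), $V_j$ is the only $(j-1)$-small subspace of its dimension at $B_{a_j}$. So it is determined by its dimension and the branch up to depth $a_j$. Also $P_{V_j,t}$ is not frozen on $B_{b_j-1}$, because $V_j$ becomes $j$-small at the next step. Given the branch up to depth $a_j$, this has probability at most $\theta^{b_j-1-a_j}$.

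Thus each choice of the numbers $a_j,b_j,\dim V_j$ occurs with probability at most $\theta^{pq}\le X^{-\alpha\beta p}$. There are $(\log X)^{O(1)}$ such choices, and $O(X^p\log X)$ times $t\in\cD_p$. This proves \eqref{eq:prob}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems \ref{thm:manifolds}(1) and \ref{thm:curves}(1)]
Choose $\alpha\in(0,1)$ with $\alpha\gamma(\psi)>\Gamma(m,l)$. Take the tree of Lemma \ref{lem:cubes}, with $R$ so large that $2C/R\le\min\{R^{-\alpha},\frac14\}$. For the $i$th weight of $W$, $i\ge1$, make the requests of Proposition \ref{prop:generic} with $\epsilon=2^{-i-2}$.

The subtree given by Lemma \ref{lem:requests} is $R^{-\alpha}$-regular. By Propositions \ref{prop:dangerous} and \ref{prop:generic}, the endpoint of its random branch lies in $\mathcal B$ almost surely. Each node of depth $s$ is visited with probability at most $(2R^{-k})^s$. The mass distribution principle gives $\dim_H\mathcal B\ge k-\log2/\log R$. Now let $R\to\infty$.

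For curves take $k=1$ and $l=d$. Then $\Gamma(n-d,d)=\lfloor dn/(d+1)\rfloor$, and $\varphi$ is an immersion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:structure} and \ref{thm:manifolds}(2)]
Clearly $\varphi^{-1}(\Bad(\br))\subset S$. We may assume that $S\ne\emptyset$, and then $L$ has type $(\br,1)$. By Theorem \ref{thm:haw}, it suffices to show that the Borel set $\cH=\varphi^{-1}(\Bad(\br))\cup(\R^k\setminus S)$ meets every hyperplane diffuse set $\cK$. We may assume $\cK\subset S$.

Take the tree of Lemma \ref{lem:diffuse}, the requests of Proposition \ref{prop:generic}, and the subtree of Lemma \ref{lem:requests}. A random branch ends at a point $x\in\cK$, and almost surely $\pi f(x)\ne0$ for all admissible $f$. All but finitely many forms of $\cR_A$ appear in the definition of $S$. Hence $x\in S_A$, and so $\varphi(x)\in\Bad(\br)$.

Under the hypothesis of Theorem \ref{thm:manifolds}(2), every $\cR_A$ is finite. The same argument then shows that $\varphi^{-1}(\Bad(\br))$ meets every hyperplane diffuse subset of $U$. Finally, countable intersections of HAW sets are HAW \cite{BFKRW}.
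\end{proof}

\section{Sharpness}\label{sec:sharp}

Fix a positive weight and $1\le d<n$. Let $\cF$ be a Euclidean space of functions with basis $1,c_1,\dots,c_d$. Now the unknown is the linear map $\pi:\cA\to\cF$ with $\pi1=1$. Surjective maps of this kind correspond to affine embeddings $\iota$, through $\pi f=f\circ\iota\circ\bc$. We build $\pi$ by successive perturbations. Let $X$ be large, and put $\Lambda=e^X$ and $\tau'=\tau/(2n+2)$.

\subsection{Two perturbation lemmas}
A \emph{pair} $(V,E)$ is either $(\cA,\cF)$, or consists of a non-zero rational subspace $V\not\ni1$ with $\dim V\le m$ and a non-zero subspace $E\subset\cF$. Write $\nu=\dim E$. We consider linear maps $\pi:V\to E$, with $\pi1=1$ if $V=\cA$, and perturbations $\xi:V\to E$ that vanish on constants. Put
\[\omega_\pi(t)=e^t\min\{\|\pi f\|:0\ne f\in V_\Z,\ |f|_t\le1\},\qquad
\|\xi\|_{(t)}=e^t\max\{\|\xi f\|:|f|_t\le1\},\]
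where $\min\emptyset=\infty$. We have $\|\xi\|_{(t-v)}\le e^{-v}\|\xi\|_{(t)}$ for $v\ge0$, and
\begin{equation}\label{eq:relative}
\|\xi\|_{(t)}\le\epsilon\,\omega_\pi(t)\ \Longrightarrow\ \|\xi f\|\le\epsilon\|\pi f\|\quad\text{for } f\in V_\Z,\ |f|_t\le1 .
\end{equation}
A triple $(\pi,t,u)$ is a \emph{state} if $u\ge X$, $\omega_\pi(t)\ge\Lambda^3$, and $V_\Z$ contains $\dim V$ independent forms with $\max\{|f|_t,e^t\|\pi f\|\}\le e^u$.

In the next two proofs we shift time and rescale the norm of $E$ so that $t=0$. Implied constants there depend only on $n$ and $\tau$.

\begin{lemma}\label{lem:release}
Let $\omega_\pi(t)\ge\Lambda^3$, and let $\xi$ be uniformly distributed in the ball $\|\xi\|_{(t)}\le\Lambda^2$. With probability $1-O(1/\Lambda)$ we have $\omega_{\pi+\xi}(t+v)\ge2\Lambda e^{\tau'v}$ for all $v\ge0$.
\end{lemma}

\begin{proof}
Let $Y\le\Lambda^2$, and consider the non-zero $f\in V_\Z$ with $\|(\pi+\xi)f\|\le Y$. None has $|f|_0\le1$. Let $K\ge1$, and let $\Omega\subset V$ be covered by $N$ sets of $|\cdot|_0$-diameter at most $1$. We claim that the expected number of such $f\in\Omega$ with $K\le|f|_0<2K$ is
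\begin{equation}\label{eq:expect}
\ll N(Y/\Lambda^2)^\nu .
\end{equation}
These forms have $\|\pi f\|\le3\Lambda^2K$. Two integer forms with $|f-f'|_0\le1$ and $\|\pi f-\pi f'\|\le\Lambda^2$ are equal. So there are $O(NK^\nu)$ candidates, and each occurs with probability $O((Y/(\Lambda^2K))^\nu)$. This proves \eqref{eq:expect}.

Suppose that the conclusion fails for some $v\in[i-1,i]$, where $i\ge1$ is an integer. Then there is such a form for $\Omega=\{|f|_i\le1\}$ and $Y=6\Lambda e^{-(1-\tau')i}$. Modulo constants, $\Omega$ is an ellipsoid whose semi-axes for $|\cdot|_0$ lie in $[1,e^i]$. If $V=\cA$, their product is $e^i$ and $\nu\ge2$. Otherwise $\dim V<n$, and their product is at most $e^{(1-\tau)i}$. In both cases $N\ll e^{(\nu-\tau)i}$.

Sum \eqref{eq:expect} over $O(i)$ dyadic values of $K$ and then over $i$. The probability of failure is $\ll\Lambda^{-1}\sum_i ie^{-\tau i/2}$.
\end{proof}

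\begin{lemma}\label{lem:close}
There is a constant $C$ with the following property. Let $(\pi,t,u)$ be a state and $\nu<\dim V$. Then there are $t'\in[t+u,t+Cu]$ and $\pi':V\to E$, whose kernel $V'$ is rational of dimension $\dim V-\nu$, such that:
\begin{enumerate}
\item[(a)] $\|\pi'-\pi\|_{(t)}\le2\Lambda^2$;
\item[(b)] $\omega_{\pi'}\ge\Lambda$ on $[t,t']$;
\item[(c)] $V'_\Z$ has a basis with $|f|_{t'}\le u^C$;
\item[(d)] $e^{t'}\|\pi'f\|\ge e^u$ for all $f\in V_\Z\setminus V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a large constant multiple of $u$. Normalize volume so that $V_\Z$ has covolume $1$. For $\|\pi_0-\pi\|_{(0)}\le\Lambda^2$ put
\[\cC(\pi_0,Y)=\{f\in V:|f|_v\le1,\ \|\pi_0f\|\le Y\},\qquad \phi(Y)=\inf_{\pi_0}\vol\cC(\pi_0,Y).\]
Contracting the $|\cdot|_v$-orthogonal complement of $\ker\pi_0$ shows that
\begin{equation}\label{eq:scale}
\vol\cC(\pi_0,\lambda Y)\le\lambda^\nu\vol\cC(\pi_0,Y)\qquad(\lambda\ge1).
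\end{equation}
So $\phi$ is continuous. It tends to $0$ with $Y$.

The body $\cC(\pi_0,e^{-nu})$ contains $\cC_0=\{|f|_0\le1,\ \|\pi_0f\|\le e^{-nu}\}$, which has volume at least $e^{-O(u)}$ by the definition of a state. It also contains $\pm e^{\tau v}f_0$, where $f_0\in\ker\pi_0$ lies on the boundary of $\cC_0$. Hence $\phi(e^{-nu})\gg e^{\tau v-O(u)}$, which exceeds $1$ when $v/u$ is large. We can therefore fix $Y\le e^{-nu}$ with $\phi(Y)=u^{-2}$.

Let $\pi_1=\pi+\xi$, with $\xi$ random as in Lemma \ref{lem:release}. We count the non-zero integer forms in $\cC(\pi_1,Y)$ with $K\le|f|_0<2K$, where $1\le K\le e^v$ is dyadic. By \eqref{eq:expect}, the values $K<e^u$ contribute $O(e^{nu}Y/\Lambda^2)=O(\Lambda^{-2})$ to the expectation.

For $K\ge e^u$ and any $\pi_0$, the candidates lie in $\cC(\pi_0,5\Lambda^2K)$. This body contains $\dim V$ independent integer forms, so the number of its integer points is at most a constant times its volume. By \eqref{eq:scale}, each such $K$ contributes $O(\phi(Y))$. The whole expectation is thus $O(1/u)$.

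Next, restrict $\pi_1$ to $\nu$ vectors that are orthonormal for $|\cdot|_0$. The probability that one of their images is within $\sqrt\nu$ of the span of the others is $O(\Lambda^{-2})$. We can therefore fix $\pi_1$ such that:
\begin{itemize}
\item the conclusion of Lemma \ref{lem:release} holds;
\item $\cC(\pi_1,Y)$ contains no non-zero integer form;
\item the image of $\{|f|_0\le1\}$ under $\pi_1$ contains the unit ball of $E$.
\end{itemize}

Give $V$ the Euclidean norm $\|f\|_*=(|f|_v^2+Y^{-2}\|\pi_1f\|^2)^{1/2}$. Non-zero integer forms have norm at least $1$, so all sublattices have covolume $\gg1$. Since $\vol\cC(\pi_1,Y)\ge u^{-2}$, Minkowski's second theorem gives a basis of $V_\Z$ with norms $O(u^2)$. Apply Lemma \ref{lem:release} to a basis vector at a time $v+O(\log u)$. We obtain
\begin{equation}\label{eq:Y}
e^vY\ge u^{-O(1)}e^{\tau'v}.
\end{equation}

Let $\Pi$ be the orthogonal projection onto $\ker\pi_1$. Then $\|\Pi f\|_*\le|f|_v$. By the third property, $\|\pi_1f\|\gg Y\|f\|_*$ on $\ker\Pi$. By Laplace expansion, some $\dim V-\nu$ of the basis vectors have projections whose exterior product has norm at least $u^{-O(1)}$. Let $V'$ be their span. Then $\Pi:V'\to\ker\pi_1$ has an inverse $\Sigma$ of norm at most $u^{O(1)}$. Define
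\[\pi'f=\pi_1(f-\Sigma\Pi f).\]
This map vanishes on $V'$, and
\begin{equation}\label{eq:change}
\|\pi'f-\pi_1f\|\le u^{O(1)}Y|f|_v .
\end{equation}
Since $f-\Sigma\Pi f\in\ker\Pi$, every $f\in V_\Z\setminus V'$ satisfies
\[\|\pi'f\|\gg Y\dist_*(f,V')\gg Y/\cov(V')\ge u^{-O(1)}Y .\]

Put $t'=v-C'\log u$, with $C'$ a large constant. Property (a) follows from \eqref{eq:change}, and (c) is clear. Property (d) follows from the last display and \eqref{eq:Y}. A non-zero integer form with $|f|_{t'}\le1$ has $|f|_v\le u^{-\tau C'}$, and hence $\|\pi_1f\|>Y$. So \eqref{eq:change} gives $\|\pi'f\|\ge\frac12\|\pi_1f\|$, which proves (b).
\end{proof}

\subsection{Prescribing the dangerous forms}
Fix integers $d+1=\nu_0\ge\nu_1\ge\dots\ge\nu_p=1$ with $\nu_1+\dots+\nu_p=m$.

\begin{definition}
An \emph{$X$-pattern} is a finite rooted tree in which every vertex has at most $X$ children and all leaves have depth $p$. A vertex of depth $i$ is labelled by a $\nu_i$-dimensional subspace of $\cF$, contained in the label of its parent. The label of each leaf comes with a generator $g$, called a \emph{target}, such that $1\le\|g\|\le e^{X/4}$.
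\end{definition}

\begin{lemma}\label{lem:pattern}
There are constants $C_i\ge1$ with the following property. Let $E$ label a vertex of depth $i$ in an $X$-pattern. Let $(\pi,t,X^2)$ be a state on a pair $(V,E)$ with $\dim V=\nu_i+\dots+\nu_p$, and suppose $\pi=0$ if $i=p$. Put $\epsilon=X^{C_i}/\Lambda$. Then there are $\hat t\in[t,t+e^{C_iX}]$ and $\hat\pi:V\to E$ such that:
\begin{enumerate}
\item[(a)] $\|\hat\pi-\pi\|_{(t)}\le3\Lambda^2$ and $\omega_{\hat\pi}(\hat t)\ge\Lambda^3$;
\item[(b)] for each target $g$ at or below the vertex, there is $f_g\in V_\Z$ with $t<t(f_g)\le\hat t$ and $\|e^{t(f_g)}\hat\pi f_g-g\|\le\epsilon\|g\|$;
\item[(c)] if $f\in V_\Z$ has $t<t(f)\le\hat t$ and is not an integer multiple of some $f_g$, then $e^{t(f)}\|\hat\pi f\|\ge(1-\epsilon)\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $i$. If $i=p$, then $V_\Z=\Z f$ with $t<t(f)\le t+X^2/\tau$. Take $f_g=f$, $\hat\pi f=e^{-t(f)}g$ and $\hat t=t(f)+3X$.

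Let $i<p$. We perform one round for each child of the vertex. A round starts from a state $(\pi,t,u)$, and in the first round we increase $u$ to $3e^{C_{i+1}X}$. Each round will multiply $u$ by a constant, so $u\le e^{O(X)}$ throughout.

Let $E'$ be the label of the child. Lemma \ref{lem:close} gives $\pi'$, $V'$ and $t'$. By its parts (b) and (c), $(0,t',X^2)$ is a state on $(V',E')$. The induction hypothesis gives $\xi:V'\to E'$ and a time $t''\le t'+u/3$. Extend $\xi$ to $V$ by the $|\cdot|_{t'}$-orthogonal projection onto $V'$, so that still $\|\xi\|_{(t')}\le3\Lambda^2$. Put $\pi''=\pi'+\xi$.

On $V'$ we have $\pi''=\xi$. If $f\in V_\Z\setminus V'$ and $|f|_{t''}\le1$, then by Lemma \ref{lem:close}(d),
\[e^{t'}\|\xi f\|\le3\Lambda^2e^{u/3}\le e^u/\Lambda\le e^{t'}\|\pi'f\|/\Lambda .\]
Hence $\omega_{\pi''}(t'')\ge\Lambda^3$. Also $\pi''$ satisfies (b) for the targets at or below the child. It satisfies (c) in the range $t<t(f)\le t''$. For $f\in V'$ this is the induction hypothesis, and for $f\notin V'$ it follows from Lemma \ref{lem:close}(b),(d). Finally,
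\[\|\pi''-\pi\|_{(t)}\le(2+3e^{-u})\Lambda^2,\qquad u\le t''-t\le(C+1)u .\]
Therefore $(\pi'',t'',(C+5)u)$ is a state, and the next round starts from it.

Let $\hat\pi$ and $\hat t$ be the result of the last round. The total time is $e^{O(X)}$. Measured at the initial time, the perturbations decrease geometrically with ratio at most $e^{-X}$, which gives (a). By \eqref{eq:relative}, each round changes the values obtained in earlier rounds by a relative amount of at most $3/\Lambda$. There are at most $X$ rounds, so (b) and (c) hold for a suitable $C_i$.
\end{proof}

Put $T(X)=\exp(2e^{2C_0X})$, with $C_0$ as in Lemma \ref{lem:pattern}. Since $\log\log\log T(X)=\log X+O(1)$,
\begin{equation}\label{eq:T}
\liminf_{X\to\infty}\frac{\log\psi(T(X))}{\log X}=\gamma(\psi).
\end{equation}

\begin{proposition}\label{prop:limit}
Starting from almost any map $\pi_1:\cA\to\cF$ with $\pi_11=1$, one can construct maps $\pi_j$ as follows. Once $\pi_j$ is known, we may choose any sufficiently large $X_j$ and any $X_j$-pattern, and then $\pi_{j+1}$ is produced. The maps converge to a surjection $\pi$ which is injective on integer forms, and:
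\begin{enumerate}
\item $\|\pi-\pi_j\|_{(0)}\ll e^{-X_j}$;
\item for each target $g$ of stage $j$ there is an admissible $f_g$ with $\|e^{t(f_g)}\pi f_g-g\|\le e^{-X_j/2}$;
\item if $\psi(H)=H^{o(1)}$ and, for every $j$, all targets of stage $j$ have $\|g\|\ge\psi(T(X_j))$, then the subspace $L$ defined by $\pi$ has type $(\br,\psi)$;
\item all but finitely many admissible forms with $H(f)\|\pi f\|\le\exp\sqrt{\log\log16H(f)}$ are integer multiples of the $f_g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi_1$ range over a bounded set. Given a non-zero $(a_1,\dots,a_n)\in\Z^n$ and $\delta\le1$, the maps with $\|\pi_1f\|\le\delta$ for some $a_0\in\Z$ have measure $O(\delta^2)$. There are $O(e^t)$ such vectors with $|f|_t\le1$. Take $\delta=e^{-2t/3}$ and apply the Borel--Cantelli lemma. Thus almost every $\pi_1$ is surjective, is injective on integer forms, and satisfies the case $j=1$ of
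\begin{equation}\label{eq:free}
\omega_{\pi_j}(t)\ge e^{\tau't/2}\quad\text{for all large } t .
\end{equation}

Assume \eqref{eq:free} for $j$, and put $t_j=6X_j/\tau'$ and $\Lambda_j=e^{X_j}$. For large $X_j$, the triple $(\pi_j,t_j,X_j^2)$ is a state on $(\cA,\cF)$. Lemma \ref{lem:pattern} gives $\hat\pi$ and a time $\hat t_j\le e^{2C_0X_j}$. Lemma \ref{lem:release}, applied to $\hat\pi$ at time $\hat t_j$, gives $\pi_{j+1}$, which again satisfies \eqref{eq:free}. We require $X_{j+1}\ge X_j+1$ and $t_{j+1}>2\hat t_j$.

We have $\|\pi_{j+1}-\pi_j\|_{(t_j)}\le4\Lambda_j^2$ and $t_j\ge3X_j$. This gives convergence and (1), and surjectivity when $X_1$ is large. By \eqref{eq:relative}, stage $j$ changes the value at each integer form with $t(f)\le t_j$ by a relative amount of at most $4/\Lambda_j$. Its last step changes the values with $t(f)\le\hat t_j$ by a relative amount of at most $1/\Lambda_j$. This gives (2), and it gives $\pi f\ne0$ when $t(f)\le t_1$. It also gives, for $t_j<t(f)\le t_{j+1}$,
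\[e^{t(f)}\|\pi f\|\ge
\begin{cases}
\frac12\|g\| &\text{if $t(f)\le2\hat t_j$ and $f\in\Z f_g$ for a target $g$ of stage $j$},\\
\frac12\Lambda_j&\text{for the other forms with } t(f)\le2\hat t_j,\\
e^{\tau't(f)/2}&\text{if } t(f)>2\hat t_j .
\end{cases}\]
In the first two cases $H(f)\le T(X_j)$. Since $H(f)\asymp e^{t(f)}$ and $\|g\|\le\Lambda_j$, both (3) and (4) follow.
\end{proof}

\subsection{Osculating patterns}
We now take $p=1+\lceil(m-1)/(l+1)\rceil$, and integers $l+1\ge\nu_1\ge\dots\ge\nu_{p-1}\ge1$ with sum $m-1$. Put $\kappa_0=l$ and $\kappa_i=\nu_i-1$ for $1\le i\le p$. Then $\kappa_p=0$ and
\[\kappa_0+\dots+\kappa_{p-1}=l+(m-1)-\Big\lceil\frac{m-1}{l+1}\Big\rceil=\Gamma(m,l)=:\Gamma .\]

\begin{lemma}\label{lem:osculate}
Let $\cG\subset\cF$ be an $(l+1)$-dimensional space of $C^l$ functions of one variable $z\in[0,1]$, whose Wronskian has no zeros. Let $X$ be large and $0<\epsilon\le1$, and take a non-empty family of at most $X$ subintervals of length at most $\epsilon/X$. Then there is an $X$-pattern such that every point $z$ of these intervals has
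\[|g(z)|\ll\epsilon^lX^{-\Gamma}\|g\|\quad\text{for some target } g .\]
The norms of the targets can be prescribed in $[1,e^{X/4}]$.
\end{lemma}

\begin{proof}
By Rolle's theorem and the condition on the Wronskian, a non-zero $g\in\cG$ has at most $l$ zeros, counted with multiplicity, in any short interval. So vanishing on a multiset of $j\le l$ points of such an interval imposes $j$ independent conditions.

The vertices of depth $1$ are the given intervals. The children of an interval are its $\lfloor X\rfloor$ equal parts. Let $I_1\supset\dots\supset I_i$ be a path, with left endpoints $z_1,\dots,z_i$. Label $I_i$ by the space of $g\in\cG$ that vanish on the multiset in which each $z_j$ is counted $\kappa_{j-1}-\kappa_j$ times. This multiset has $l-\kappa_i$ elements, so the space has dimension $\nu_i$.

For the target $g$ at a leaf $I_p$ and $z\in I_p$, the remainder formula of Hermite interpolation gives
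\[|g(z)|\ll\|g\|\prod_{j=1}^p|z-z_j|^{\kappa_{j-1}-\kappa_j}\ll\|g\|\prod_{j=1}^p(\epsilon X^{-j})^{\kappa_{j-1}-\kappa_j}=\epsilon^lX^{-\Gamma}\|g\| .\qedhere\]
\end{proof}

To reach the boundary case $\gamma(\psi)=\Gamma$ we need a power saving. It comes from porosity; for related results with equal weights see \cite{KW}.

\begin{lemma}\label{lem:porous}
Let $\varphi$ be a copy of $\bc$, let $\pi f=f\circ\varphi$, and let $0<\zeta\le1$. There are $\chi,C>0$ such that for all large $X$ the set
\[\{x\in[0,1]: e^{t(f)}|\pi f(x)|\ge\zeta\text{ for all admissible $f$ with } t(f)\le C\log X\}\]
is covered by at most $X$ intervals of length $X^{-1-\chi}$.
\end{lemma}

\begin{proof}
We show that every interval $B$ of small length $\rho$ has a subinterval, of length a fixed proportion of $\rho$, on which $e^{t(f)}|\pi f|<\zeta$ for some admissible $f$ with $t(f)\ll\log(1/\rho)$. This suffices. Indeed, for a suitable fixed $R$, only $O((R-1)^s)$ of the $R$-adic intervals of length $R^{-s}$ then survive the forms with $t(f)\ll s$.

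Let $N_0$ be large in terms of $\zeta$, and choose $t$ with $N(t,B)=N_0$ in \eqref{eq:age}. By Lemma \ref{lem:taylor}, which holds uniformly on $[0,1]$, we have $0\le t\ll\log(1/\rho)$. Rescale $B$ to $[0,1]$ and put $G=(e^{(1+r_i)t}\varphi_i)_i$. The derivative of $e^t\pi f$ is $\ba_f(t)\cdot G'$.

By Lemma \ref{lem:taylor}, $G$ is within $o(e^{N_0})$ in the $C^1$ norm of a polynomial map of degree at most $d$ whose image has diameter $\asymp e^{N_0}$. Hence $|G'|\ll e^{N_0}$, and there is $x_1\in[\frac13,\frac23]$ with
\[|G'(x_1)|\gg e^{N_0},\qquad|G'(x)-G'(x_1)|\le(O(|x-x_1|)+o(1))e^{N_0}.\]

If some non-zero integer form has $\|f\|_{t,x_1}<\zeta/2$, it does what we need near $x_1$. Otherwise, by Minkowski's second theorem, the integer forms have a basis with $\|f\|_{t,x_1}\ll_\zeta1$. The corresponding vectors $(e^t\pi f(x_1),\ba_f(t))$ have determinant $\pm1$. So one of the basis forms has $|\ba_f(t)\cdot G'|\gg_\zeta e^{N_0}$ at $x_1$, and hence on an interval of length $\gg_\zeta1$ centred at $x_1$. For large $N_0$, the function $\pi f$ has a zero in this interval. Since $t(f)\le t+O_\zeta(1)$, this form does what we need near that zero.
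\end{proof}

\subsection{The examples}
For curves we take $l=d$ and $\cG=\cF=\operatorname{span}(1,c_1,\dots,c_d)$. In the next three proofs all targets of stage $j$ have norm $\psi(T(X_j))$. So $L$ has type $(\br,\psi)$ by Proposition \ref{prop:limit}(3).

\begin{proof}[Proof of Theorem \ref{thm:curves}(2)]
At stage $j$ apply Lemma \ref{lem:porous} to $\pi_j$ with $\zeta=1/j$, and obtain $\chi$ and $C$. By \eqref{eq:T}, we can choose $X_j$ arbitrarily large with $\psi(T(X_j))\le X_j^{\Gamma+\chi/2}$. Use the pattern of Lemma \ref{lem:osculate} for the covering intervals, with $\epsilon=X_j^{-\chi}$.

Let $x\in[0,1]$. If $x$ lies in one of these intervals, then for some target $g$,
\[e^{t(f_g)}|\pi f_g(x)|\ll X_j^{-\chi/2}+e^{-X_j/2}.\]
If it does not, then some $f$ with $t(f)\le C\log X_j$ has $e^{t(f)}|\pi_jf(x)|<1/j$. For this form, $e^{t(f)}\|\pi f-\pi_jf\|\ll X_j^{2C}e^{-X_j}$. In both cases, when $X_j$ is large enough, some admissible form has $H(f)|\pi f(x)|\le2/j$. So $\varphi(x)\notin\Bad(\br)$ by \eqref{eq:dual}. The embeddings obtained are dense by Proposition \ref{prop:limit}(1).
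\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}(3)]
If $\gamma(\psi)=\infty$, apply Theorem \ref{thm:manifolds}(2). Otherwise fix $\gamma>\gamma(\psi)+1$, and a self-similar Cantor set $\cK\subset(0,1)$ of dimension less than $1/\gamma$. For large $X$ it is covered by at most $X$ intervals of length $X^{-\gamma}$.

Choose $X_j$ with $\psi(T(X_j))\le X_j^{\gamma-1}$, and use Lemma \ref{lem:osculate} with $\epsilon=X_j^{1-\gamma}$. Since $\Gamma\ge1$, each $x\in\cK$ has $|g(x)|\ll1/X_j$ for some target of stage $j$. So $\varphi^{-1}(\Bad(\br))$ misses the diffuse set $\cK$. By Theorem \ref{thm:haw} it is not absolute winning on $(0,1)$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{thm:manifolds}]
Let $\cF$ be a $(d+1)$-dimensional space of polynomials of degree at most $l$ on $\R^k$ that contains $x_2,\dots,x_k$ and $\cG=\operatorname{span}(1,x_1,\dots,x_1^l)$. Every surjection $\pi$ then gives an embedding that is everywhere $l$-non-degenerate in its affine span. For $\psi(H)=(\log\log16H)^\Gamma$ we have $\psi(T(X))\ll X^\Gamma$.

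Choose intervals $I_j\subset[0,1]$ with lengths $\epsilon_j\to0$ that cover every point infinitely often. At stage $j$ take $X_j$ to be an integer, cut $I_j$ into $X_j$ equal parts, and use Lemma \ref{lem:osculate}. If $x\in(0,1)^k$ and $x_1\in I_j$, then
\[H(f_g)|\pi f_g(x)|\ll\epsilon_j^l+e^{-X_j/2}\]
for some target $g$. So no point of the image lies in $\Bad(\br)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:any}]
For rational $z\in[0,1]\setminus\cK$ put $g_z(x)=C(x-z)/\dist(z,\cK)$, where $C\ge1$ is chosen so that all $\|g_z\|\ge1$. Use patterns with a single leaf and $\nu_1=\dots=\nu_m=1$, and let each $g_z$ be the target infinitely often. Let $\mathcal Z$ be the countable set of zeros of the functions $\pi f$ with $f$ admissible.

If $x\notin\cK$, then $\inf_z|g_z(x)|=0$. So $\varphi^{-1}(\Bad(\br))\subset\cK\setminus\mathcal Z$ by Proposition \ref{prop:limit}(2). On $\cK$ we have $|g_z|\ge1$. By Proposition \ref{prop:limit}(2),(4), the set $\cK\setminus\mathcal Z$ is therefore contained in the set $S$ of Theorem \ref{thm:structure} for $\psi(H)=\exp\sqrt{\log\log16H}$. That theorem gives
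\[\varphi^{-1}(\Bad(\br))=\cK\cap(\cH\setminus\mathcal Z),\]
and $\cH\setminus\mathcal Z$ is absolute winning.

For the last assertion, let $\cK$ be an interval or a self-similar Cantor set of the required dimension. An absolute winning set has full dimension in the support of every Ahlfors regular measure on $\R$; see \cite[Lemma 1.2]{BNY22}.
\end{proof}

\end{document}
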